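\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\setenumerate{label=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The optimal rate for fluctuations of ergodic averages\\ of amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every two-sided F\o lner sequence in a countable group has a subsequence along which the ergodic averages of any nonnegative function fluctuate $N$ times across $(\alpha,\beta)$ with probability at most $3\bigl(\frac{2\alpha+\beta}{\alpha+2\beta}\bigr)^{N-1}$. For every gap and every $N$ this is sharp up to an absolute factor. We also find the optimal exponential rate in Gabor's theorem on bounded functions and bi-tempered sequences. For left F\o lner sequences the optimal order of decay is only $1/N$, even in finitely generated groups. This answers a question of Gabor in the negative.
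\end{abstract}

\section{Introduction}

Let a countable group $G$ act on a probability space $(X,\mu)$ by measure preserving maps $x\mapsto gx$; we call this a \emph{system}. For a finite nonempty $F\subset G$ and a measurable $f:X\to\mathbb R$ put
\[
\A_Ff(x)=\frac1{|F|}\sum_{g\in F}f(gx),
\]
and write $\A_n=\A_{F_n}$ when a sequence $(F_n)$ is given. The averages at $x$ \emph{fluctuate $N$ times across $(\alpha,\beta)$} if, for some $n_1<\dots<n_{2N}$,
\[
\A_{n_{2i-1}}f(x)\le\alpha,\qquad \A_{n_{2i}}f(x)\ge\beta\qquad(1\le i\le N).
\]
The set of such $x$ is denoted by $D_N$, and by $D_{N,L}$ if we also require $n_{2N}\le L$.

Bounds for $\mu(D_N)$ that hold in all systems go back to Bishop \cite{Bi}. For $f\ge0$ and the intervals $[0,n)\subset\Z$, Ivanov \cite{Iv} obtained the exponential rate $\alpha/\beta$, which is also the rate in Dubins's inequality for nonnegative martingales \cite{Du}. Exponential decay for $f\ge0$ was proved for cubes in $\Z^d$ by Kalikow and Weiss \cite{KW}, and for balls in groups of polynomial growth by Moriakov \cite{Mo}; see also \cite{HL}.

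Call $(F_n)$ \emph{left $c$-tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|\le c|F_n|$ for all $n$, and \emph{$c$-bi-tempered} if also $|\bigcup_{i<n}F_nF_i^{-1}|\le c|F_n|$. Call it \emph{strongly tempered} if it has a $c$-bi-tempered tail for each $c>1$. After an affine change of $f$, Gabor's theorem on general amenable groups reads as follows.

\begin{thm}[{\cite[Theorem 1.2]{Ga}}]\label{thm:gabor}
Given $0<\alpha<\beta<1$, there are $\lambda>0$ and $c_0<1$ with the following property. Each $(1+\lambda)$-bi-tempered F\o lner sequence admits a constant $c_1$ such that $\mu(D_N)\le c_1c_0^N$ for all systems, all $0\le f\le1$ and all $N$.
\end{thm}

For unbounded functions, Cadilhac and Wang \cite{CW} later proved a jump inequality along a subsequence of any F\o lner sequence. It gives $\mu(D_N)\le C\|f\|_1/((\beta-\alpha)\sqrt N)$. Fluctuations in norm were bounded by Warren \cite{Wa}. Gabor asks whether the Kalikow--Weiss estimate has an analogue in every amenable group. He also asks \cite[Question 1.5]{Ga} whether every \emph{left} F\o lner sequence has a subsequence with exponential decay for bounded functions. We answer both questions and determine the optimal rates.

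Throughout, $0<\alpha<\beta<S\le\infty$. The rate is governed by the middle third $(v,u)$ of the gap:
\[
v=\frac{2\alpha+\beta}3,\qquad u=\frac{\alpha+2\beta}3,\qquad
\rho_S(\alpha,\beta)=\frac vu\cdot\frac{S-u}{S-v}.
\]
The last factor is read as $1$ when $S=\infty$. Both factors exceed $\frac12$, so $\frac14<\rho_S<1$. Our first result sharpens Theorem \ref{thm:gabor}. It needs no F\o lner condition, and its constant is absolute.

\begin{thm}\label{thm:tempered}
Let $(F_n)$ be a $(1+\lambda)$-bi-tempered sequence in a countable group, and let $0<\alpha<\beta<1$. Let $k\ge1$ be an integer such that $\delta=2(k+2)\lambda$ is less than $(\beta-\alpha)/2$. Then for all systems, all $0\le f\le1$ and all $N$,
\[
\mu(D_N)\le 64\,\rho_1(\alpha+\delta,\beta-\delta)^{Nk^2/(k+1)^2}.
\]
\end{thm}

Take $k$ large and then $\lambda$ small. Since deleting $n_0$ terms destroys at most $n_0$ fluctuations, we obtain:

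\begin{cor}\label{cor}
Theorem \ref{thm:gabor} holds for every $c_0\in(\rho_1(\alpha,\beta),1)$, with $c_1=64$. For every such $c_0$, a strongly tempered sequence satisfies $\mu(D_N)=O(c_0^N)$, uniformly over all systems and all $0\le f\le1$.
\end{cor}

For a narrow gap around $\frac12$, the proof in \cite{Ga} gives $1-c_0$ of order $(\beta-\alpha)^3$, whereas $1-\rho_1$ has order $\beta-\alpha$.

Strong temperedness gives no rate at all for unbounded functions (Remark \ref{rem:holes}). Our main theorem says that a further thinning removes both the boundedness assumption and the loss in the rate.

\begin{thm}\label{thm:main}
Every two-sided F\o lner sequence has a subsequence along which
\[
\mu(D_N)\le3\,\rho_S(\alpha,\beta)^{N-1}
\]
for all $0<\alpha<\beta<S\le\infty$, all systems, all $0\le f\le S$ and all $N\ge1$. In particular, every measurable $f\ge0$ satisfies
\[
\mu(D_N)\le3\left(\frac{2\alpha+\beta}{\alpha+2\beta}\right)^{N-1}.
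\]
\end{thm}

Every countable amenable group has a two-sided F\o lner sequence. So the full Kalikow--Weiss estimate holds in every such group, with constants that do not depend on the group. Particular sequences may do better, as Ivanov's inequality shows. In general, however, Theorem \ref{thm:main} is sharp within a factor of $6$:

\begin{thm}\label{thm:sharp}
Let $G=\Z$ and $F_n=[n^2,n^2+n)$. For every subsequence of $(F_n)$, all $0<\alpha<\beta<S\le\infty$ and every $N\ge1$, there are a system and a bounded function $0\le f\le S$ such that, along this subsequence,
\[
\mu(D_N)\ge\tfrac12\,\rho_S(\alpha,\beta)^{N-1}.
\]
\end{thm}

This sequence has $(1+\lambda)$-bi-tempered subsequences for every $\lambda>0$. Hence $\rho_1(\alpha,\beta)$ is exactly the infimum of the constants $c_0$ for which Theorem \ref{thm:gabor} is true.

For left F\o lner sequences, the answer to \cite[Question 1.5]{Ga} is negative.

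\begin{thm}\label{thm:counter}
There are a countable amenable group and a left F\o lner sequence in it with the following property. For every subsequence, all $0<\alpha<\beta<1$ and every $N\ge1$, some indicator function in some system satisfies
\[
\mu(D_N)\ge\frac{\alpha}{40N}.
\]
In one example the sequence is left $1$-tempered. In another the group is finitely generated.
\end{thm}

The order $1/N$ is the correct one. Indeed $N\mu(D_N)\le\sum_{j\ge1}\mu(D_j)$, and we have the following bounds of Bishop's type.

\begin{thm}\label{thm:left}
The following hold in all systems.
\begin{enumerate}
\item Every left F\o lner sequence has a subsequence, independent of the system, along which $\sum_{N\ge1}\mu(D_N)\le12\beta/(\beta-\alpha)$ for all $0<\alpha<\beta$ and all measurable $f\ge0$.
\item If $(F_n)$ is left $(1+\lambda)$-tempered, $0<\alpha<\beta<1$ and $\beta-\alpha>10\lambda$, then $\sum_{N\ge1}\mu(D_N)\le36/(\beta-\alpha-10\lambda)$ for all $0\le f\le1$.
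\end{enumerate}
\end{thm}

Our upper bounds come from comparing the averages with a martingale. This strategy was developed by Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, and carried to amenable groups in \cite{CW} by means of quasi-tilings. We build the martingale on the path space of a random walk instead, in the spirit of Rota \cite{Ro}. Random walks were also used to dominate F\o lner averages by Chakraborty, Xia and Zacharias \cite{CXZ}. The averages need not be close to our martingale. We use only that each average is dominated, in the convex order, by the corresponding step of the martingale. Proposition \ref{prop:key} is a version of Dubins's inequality for this situation, proved by the classical method of concave majorants.

One constant remains undetermined. With $k=1$, Theorem \ref{thm:tempered} gives exponential decay as soon as $\beta-\alpha>12\lambda$. A condition of this order is necessary, because the counterexample constructed for \cite[Theorem 1.4]{Ga} has a gap comparable to $\lambda$.

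\begin{question}
Can the condition $\beta-\alpha>12\lambda$ be replaced by $\beta-\alpha>\lambda$?
\end{question}

\section{Proof of Theorem \ref{thm:sharp}}

On the torus $\T^q=(\mathbb R/\Z)^q$ define, for $1\le j\le q$,
\[
P_jf(y)=\int f(y_1,\dots,y_{j-1},y_j+\tfrac12,z_{j+1},\dots,z_q)\,dz_{j+1}\cdots dz_q.
\]
We first show that the averages over $F_n=[n^2,n^2+n)$ can imitate these operators. We then find a function on which they fluctuate.

\begin{lem}\label{lem:imitate}
Let $I\subset\mathbb N$ be infinite, $f\in L^2(\T^q)$ and $\varepsilon>0$. There are $n_1>\dots>n_q$ in $I$ and a rotation of $\T^q$ for which $\|\A_{n_j}f-P_jf\|_2<\varepsilon$ for all $j$.
\end{lem}

\begin{proof}
Let the $n_j\in I$ vary so that $n_q\to\infty$ and $n_j/n_{j+1}^2\to\infty$ for $j<q$. Rotate by the vector $\theta$ with $\theta_j=1/(2n_j^2)$. All the operators are contractions, so it suffices to prove $\A_{n_j}\chi\to P_j\chi$ for each character $\chi(y)=\exp(2\pi\mathrm i\,p\cdot y)$ with $p\ne0$.

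Let $p_l$ be the last nonzero coordinate of $p$. Then $\xi=p\cdot\theta=(1+o(1))p_l\theta_l$, and $\A_{n_j}$ multiplies $\chi$ by
\[
\frac1{n_j}\sum_{s=0}^{n_j-1}\exp\bigl(2\pi\mathrm i\,(n_j^2+s)\xi\bigr).
\]
If $l\le j$, then $(n_j^2+s)\xi\to p_j/2$ uniformly in $s$, so the multiplier tends to $(-1)^{p_j}$. If $l>j$, then $\xi\to0$ and $n_j|\xi|\to\infty$, so it tends to $0$. These limits are the multipliers of $P_j$.
\end{proof}

\begin{lem}\label{lem:strategy}
Let $S<\infty$ and $q=6N$. There is $f:\T^q\to[0,S]$ such that the sequence $P_qf(y),\dots,P_1f(y)$ fluctuates $N$ times across $(\alpha,\beta)$ on a set of measure at least $\rho_S(\alpha,\beta)^{N-1}\frac{S-u}{S-v}$.
\end{lem}

\begin{proof}
We construct a martingale $m_0=u,m_1,\dots,m_q$, with $m_j$ a function of $y_1,\dots,y_j$, and put $f=m_q$. Then
\[
P_jf(y)=m_j(y_1,\dots,y_{j-1},y_j+\tfrac12).
\]
The steps are grouped in $2N$ blocks of three, and the values $0$ and $S$ are absorbing. Consider a block with steps $j,j+1,j+2$.

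Suppose that it starts at $u=(v+\beta)/2$. Let $m_j$ be $v$ or $\beta$ according as $y_j\in[0,\frac12)$ or not, and let $m_{j+1}=m_j$. Then $\{P_jf(y),P_{j+1}f(y)\}=\{v,\beta\}$. In the third step the martingale stays put if it is at $v$, and moves from $\beta$ to one of $v,S$ with the probabilities that preserve the mean. The block ends at $v$ with probability
\[
\frac12\Bigl(1+\frac{S-\beta}{S-v}\Bigr)=\frac{S-u}{S-v}.
\]

Suppose that it starts at $v=(u+\alpha)/2$. Do the same with $u,\alpha,0$ in place of $v,\beta,S$. Then $\{P_jf(y),P_{j+1}f(y)\}=\{u,\alpha\}$, and the block ends at $u$ with probability $\frac12(1+\alpha/u)=v/u$.

With probability $\bigl(\frac{S-u}{S-v}\bigr)^N(v/u)^{N-1}$ there is no absorption in the first $2N-1$ blocks. On this event $P_1f(y),\dots,P_qf(y)$ contains the subsequence $\beta,\alpha,\dots,\beta,\alpha$ of length $2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
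Choose $0<\alpha'<\alpha<\beta<\beta'<S'\le S$, with $S'$ finite, such that the bound of Lemma \ref{lem:strategy} for $\alpha',\beta',S'$ exceeds $\frac12\rho_S(\alpha,\beta)^{N-1}$. This is possible by continuity, since $\frac{S-u}{S-v}>\frac12$. Let $f$ be the resulting function, and apply Lemma \ref{lem:imitate} to the index set of the subsequence. If $\varepsilon$ is small, then outside a set of arbitrarily small measure
\[
|\A_{n_j}f-P_jf|<\min(\alpha-\alpha',\beta'-\beta)\qquad(1\le j\le q).
\]
Where this holds, fluctuations of $P_qf,\dots,P_1f$ across $(\alpha',\beta')$ give fluctuations of $\A_{n_q}f,\dots,\A_{n_1}f$ across $(\alpha,\beta)$.
\end{proof}

\begin{rem}\label{rem:holes}
Let $N_2,N_3,\dots$ be any positive integers, and let $(K_m)$ be the nondecreasing sequence that takes each value $K\ge2$ exactly $N_K$ times. In $\Z$ put
\[
F_{2m-1}=[0,(2m)!)\setminus K_m\Z,\qquad F_{2m}=[0,(2m+1)!).
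\]
Since $F_n$ fills a proportion $1-o(1)$ of $[0,(n+1)!)$, this is a strongly tempered F\o lner sequence. On $X=\Z/K\Z$ take $f=K\beta\one_{\{0\}}$, so that $\int f\,d\mu=\beta$. Whenever $K_m=K$ we have $\A_{2m-1}f(0)=0$ and $\A_{2m}f(0)\ge\beta$. Thus $\mu(D_{N_K})\ge1/K$, however fast $N_K$ grows. So Corollary \ref{cor} does not extend to unbounded functions.
\end{rem}

\section{Proof of Theorem \ref{thm:counter}}

Both examples rest on one criterion.

\begin{lem}\label{lem:criterion}
Let $G$ act on a countable set $\Omega$. Suppose that for each $L$ there is a finite nonempty $Q\subset\Omega$ such that $F_1Q,\dots,F_LQ$ are pairwise disjoint and have size at most $2|Q|$. Then $(F_n)$ has the property stated in Theorem \ref{thm:counter}.
\end{lem}

\begin{proof}
Take indices $n_1<\dots<n_{4N}$ of the subsequence, and take $Q$ for $L=n_{4N}$. Put $V=\bigcup_{i\text{ even}}F_{n_i}Q$, so that $|V|\le4N|Q|$. Let $X$ be the space of subsets of $\Omega$, each point being included independently with probability $p=\alpha/(16N|Q|)$. Let $f(x)=1$ if $x$ meets $V$, and $f(x)=0$ otherwise. The event $E=\{x:x\cap Q\ne\emptyset\}$ has measure
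\[
\mu(E)\ge1-\exp\Bigl(-\frac{\alpha}{16N}\Bigr)\ge\frac\alpha{20N}.
\]

Let $g\in F_{n_i}$. If $i$ is even, then $gQ\subset V$. Hence $\A_{n_i}f=1$ on $E$. If $i$ is odd, then $g^{-1}V$ is disjoint from $Q$. So $f(gx)$ is independent of $E$, and its mean is at most $p|V|\le\alpha/4$. By Markov's inequality, $\mu(\A_{n_i}f>\alpha\mid E)\le\frac14$ for odd $i$.

Given $E$, the number of odd $i$ with $\A_{n_i}f>\alpha$ therefore has mean at most $N/2$. So with conditional probability at least $\frac12$, at least $N$ of the $2N$ odd $i$ satisfy $\A_{n_i}f\le\alpha$. Each of them is followed by $\A_{n_{i+1}}f=1$. Hence $\mu(D_N)\ge\mu(E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{First example.} Let $G$ be the group of finitely supported permutations of $\Omega=\{0,1,2,\dots\}$, and let
\[
F_n=\{g\in\operatorname{Sym}\{0,\dots,n\}:g(0)=n\}.
\]
This set is invariant under left multiplication by $\operatorname{Sym}\{0,\dots,n-1\}$, which contains $F_1,\dots,F_{n-1}$. So $(F_n)$ is left F\o lner and left $1$-tempered. Lemma \ref{lem:criterion} applies with $Q=\{0\}$.

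\emph{Second example.} Let $(Y,\varphi)$ be an infinite minimal subshift. Its topological full group consists of the homeomorphisms $y\mapsto\varphi^{c(y)}y$ with $c:Y\to\Z$ continuous. Let $G$ be the commutator subgroup of this group. It is finitely generated by Matui \cite{Ma}, and amenable by Juschenko and Monod \cite{JM}. It acts on the $\varphi$-orbit of a point $y_0$, which we identify with $\Omega=\Z$. This action has three properties.
\begin{enumerate}[label=(\alph*)]
\item Each $g\in G$ moves the integers by a bounded amount.
\item For finite $H\subset G$ and $Q\subset\Z$, there are arbitrarily large $t$ with $g(a+t)=g(a)+t$ for all $g\in H$ and $a\in Q$. Indeed, this holds whenever $\varphi^ty_0$ is close enough to $y_0$.
\item Every injection from a finite subset of $\Z$ into $\Z$ is a restriction of an element of $G$. To see this, extend it to an even permutation of a finite interval $I$. Choose a clopen $W\ni y_0$ whose translates $\varphi^iW$, $i\in I$, are disjoint. Permuting them embeds $\operatorname{Sym}(I)$ in the full group, and hence $\operatorname{Alt}(I)$ in $G$.
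\end{enumerate}

Fix a left F\o lner sequence $(K_n)$ in $G$. Any sequence $F_n=K_ng_n$ is again left F\o lner. Starting from $Q_0=\{0\}$, we choose $g_n\in G$ and finite nonempty sets $Q_n\subset\Z$ such that $F_1Q_n,\dots,F_nQ_n$ are disjoint and of size at most $2|Q_n|$.

At stage $n$, let $H=\bigcup_{m<n}F_m$, and let $R\ge1$ bound the displacements of the elements of $K_n$. Choose a set $T$ of $2R$ integers as in (b) for $H$ and $Q_{n-1}$, so far apart that the corresponding translates of $Q_{n-1}\cup HQ_{n-1}$ are disjoint. Put $Q_n=Q_{n-1}+T$. For $m<n$, the sets $F_mQ_n=F_mQ_{n-1}+T$ are disjoint and of size at most $2|Q_n|$. By (c), choose $g_n$ mapping $Q_n$ onto an interval at distance more than $R$ from all these sets. Then $F_nQ_n$ is disjoint from them, and $|F_nQ_n|\le|Q_n|+2R\le2|Q_n|$. So Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:tempered} and \ref{thm:main}}\label{sec:upper}

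We begin with a martingale inequality. Consider a finite probability space with $\sigma$-algebras $\sG_L\subset\dots\subset\sG_0$, and a real valued martingale $M_L,\dots,M_0$ with $0\le M_n\le S$. Time runs from $L$ down to $0$. We write $\E_n$ and $\Prob_n$ for conditioning on $\sG_n$, so that $\E_nM_{n-1}=M_n$.

\begin{defn}
A \emph{signal} is a sequence of events $B=(B_n)_{n=1}^L$. It is \emph{adapted} if $B_n\in\sG_{n-1}$ for all $n$. It is \emph{above $b$} if
\[
(b-t)\,\Prob_n(B_n)\le\E_n(M_{n-1}-t)_+\qquad(1\le n\le L,\ t\in\mathbb R),
\]
and \emph{below $a$} if
\[
(t-a)\,\Prob_n(B_n)\le\E_n(t-M_{n-1})_+\qquad(1\le n\le L,\ t\in\mathbb R).
\]
\end{defn}

For example, the events $\{M_{n-1}\ge b\}$ form a signal above $b$. But the definition restricts only the conditional probability of $B_n$, so such a signal may also occur when $M_{n-1}$ is small.

Put $\bar y=1-y/S$, with $\bar y=1$ if $S=\infty$. For $0<t<S$ define the tent function
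\begin{equation}\label{eq:tent}
\tau_t(y)=\min\Bigl(\frac yt,\frac{\bar y}{\bar t}\Bigr)
=\frac yt-\frac{(y-t)_+}{t\bar t}
=\frac{\bar y}{\bar t}-\frac{(t-y)_+}{t\bar t}.
\end{equation}
The equalities follow from $y/t-\bar y/\bar t=(y-t)/(t\bar t)$. For $0\le y\le S$ we have $0\le\tau_t(y)\le1$.

\begin{lem}\label{lem:step}
Let $0<s\le t<S$, let $0\le M\le S$ be a random variable with finite mean $m$, and let $B$ be an event.
\begin{enumerate}
\item If $(t-s)\Prob(B)\le\E(s-M)_+$, then
$\E\bigl[\one_B\frac ts\tau_t(M)+\one_{B^c}\tau_s(M)\bigr]\le\tau_s(m)$.
\item If $(t-s)\Prob(B)\le\E(M-t)_+$, then
$\E\bigl[\one_B\frac{\bar s}{\bar t}\tau_s(M)+\one_{B^c}\tau_t(M)\bigr]\le\tau_t(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The integrand is at most $M/s$, so its mean is at most $m/s$. The function $\frac ts\tau_t-\tau_s$ vanishes on $[0,s]$, is nondecreasing on $[s,t]$, and is nonincreasing afterwards. Its maximum is thus its value $(t-s)/(s\bar s)$ at $t$. By \eqref{eq:tent}, the mean is also at most
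\[
\E\tau_s(M)+\frac{(t-s)\Prob(B)}{s\bar s}\le\frac{\bar m}{\bar s}.
\]

(ii) The integrand is at most $\bar M/\bar t$, so its mean is at most $\bar m/\bar t$. The function $\frac{\bar s}{\bar t}\tau_s-\tau_t$ vanishes at $0$ and from $t$ on, and is affine on $[0,s]$ and on $[s,t]$. Its maximum is thus its value $(t-s)/(t\bar t)$ at $s$. By \eqref{eq:tent}, the mean is also at most
\[
\E\tau_t(M)+\frac{(t-s)\Prob(B)}{t\bar t}\le\frac mt.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:max}
Let $B$ be an adapted signal, and put $R_n=B_1\cup\dots\cup B_n$. If $B$ is above $b>0$, then $\Prob_n(R_n)\le2M_n/b$. If $B$ is below $a<S$, then $\Prob_n(R_n)\le2\bar M_n/\bar a$.
\end{lem}

\begin{proof}
For the first assertion put $t=b/2$. We show by induction that $\Prob_n(R_n)\le\min(1,M_n/t)$. This is clear for $n=0$. For $n\ge1$,
\[
\Prob_n(R_n)\le\Prob_n(B_n)+\E_n\min(1,M_{n-1}/t)
=\Prob_n(B_n)+\frac{M_n-\E_n(M_{n-1}-t)_+}t\le\frac{M_n}t.
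\]
The second assertion is trivial if $S=\infty$. Otherwise, apply the first to the martingale $S-M_n$, for which $B$ is above $S-a$.
\end{proof}

The next proposition is the key step. It allows errors in the thresholds, as needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:key}
Let $w=\min(\beta,S-\alpha)$ and $\eta_1,\dots,\eta_N\in[0,\frac12]$. Let $B^1,\dots,B^{2N}$ be adapted signals, with $B^{2i-1}$ below $\alpha+\eta_iw$ and $B^{2i}$ above $\beta-\eta_iw$. The probability that $B^1_{n_1},\dots,B^{2N}_{n_{2N}}$ all occur for some $n_1<\dots<n_{2N}$ is at most
\[
2\,\rho_S(\alpha,\beta)^{N-1}\prod_{i=1}^N(1+3\eta_i)^2.
\]
\end{prop}

\begin{proof}
Let $R_{j,n}$ be the event that $B^1_{n_1},\dots,B^j_{n_j}$ all occur for some $n_1<\dots<n_j\le n$, and put $\pi_{j,n}=\Prob_n(R_{j,n})$. Thus $\pi_{j,0}=0$. For $j\ge2$, the event $R_{j,n}$ implies $R_{j-1,n-1}$, and off $B^j_n$ it implies $R_{j,n-1}$. Since $B^j_n\in\sG_{n-1}$,
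\begin{equation}\label{eq:rec}
\pi_{j,n}\le\E_n\bigl[\one_{B_n^j}\,\pi_{j-1,n-1}+\one_{(B^j_n)^c}\,\pi_{j,n-1}\bigr].
\end{equation}
Define
\[
v_i=\min(u,v+\eta_iw),\qquad C_1=\frac2{1-\eta_1},\qquad
C_i=C_{i-1}\,\frac{v_i}{u}\cdot\frac{\bar u}{\bar v_i}\quad(i\ge2).
\]
We claim that
\begin{equation}\label{eq:claim}
\pi_{2i,n}\le C_i\,\tau_u(M_n)\qquad(1\le i\le N,\ 0\le n\le L).
\end{equation}
The thresholds $a=\alpha+\eta_1w$ and $b=\beta-\eta_1w$ satisfy $\bar a\ge(1-\eta_1)\bar u$ and $b\ge(1-\eta_1)u$. So the case $i=1$ follows from Lemma \ref{lem:max}, applied to $B^1$ and to $B^2$.

Let $i\ge2$, and assume \eqref{eq:claim} for $i-1$. Recall that $v-\alpha=u-v=\beta-u$. If $v_i<u$, this gives
\[
u-v_i\le v_i-(\alpha+\eta_iw),\qquad u-v_i=(\beta-\eta_iw)-u.
\]
Hence, conditionally on $\sG_n$ and with $s=v_i$, $t=u$, $M=M_{n-1}$, the event $B^{2i-1}_n$ satisfies the hypothesis of Lemma \ref{lem:step}(i), and $B_n^{2i}$ satisfies that of Lemma \ref{lem:step}(ii). If $v_i=u$, these hypotheses hold trivially. Induction on $n$, using \eqref{eq:rec} and Lemma \ref{lem:step}(i), gives
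\[
\pi_{2i-1,n}\le C_{i-1}\frac{v_i}u\,\tau_{v_i}(M_n)=C_i\frac{\bar v_i}{\bar u}\,\tau_{v_i}(M_n).
\]
A second induction on $n$, using \eqref{eq:rec} and Lemma \ref{lem:step}(ii), gives \eqref{eq:claim} for $i$.

The probability in question is therefore at most $C_N$. Since $v\ge w/3$, we have $v_i\le(1+3\eta_i)v$. Since $S-v_i\ge S-u\ge w/3$, we have $\bar v\le(1+3\eta_i)\bar v_i$. So $C_i/C_{i-1}\le(1+3\eta_i)^2\rho_S(\alpha,\beta)$. Finally, $C_1\le2(1+3\eta_1)^2$.
\end{proof}

We now attach a martingale to a system and a function $0\le f\le S$. Let $(g_n,\epsilon_n)$, $1\le n\le L$, be independent random pairs, each taking finitely many values in $G\times\{0,1\}$. Their laws will be chosen separately in each proof. We say that the index $n$ is \emph{retained} on the event $O_n=\{\epsilon_n=1\}$. Put $\gamma_0=e$ and $\gamma_n=g_1\cdots g_n$, and let $\Gamma_n$ be the finite set of possible values of $\gamma_n$. For a fixed $x\in X$ define
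\[
x_n=g_{n+1}\cdots g_Lx,\qquad f_n(y)=\E f(\gamma_ny),\qquad M_n=f_n(x_n),
\]
and let $\sG_n$ be generated by the pairs of index greater than $n$. We have $x_0=\gamma_nx_n$, and $\gamma_n$ is independent of $\sG_n$. Hence $M_n=\E_nf(x_0)$ is a martingale.

We shall apply martingale inequalities for each fixed $x$, and then let $x$ have law $\mu$, independently of the pairs. Because the action preserves $\mu$,
\begin{equation}\label{eq:indep}
x_0\text{ then has law $\mu$ and is independent of }(g_n,\epsilon_n)_{n=1}^L.
\end{equation}
No integrability of $f$ is needed in this procedure.

\begin{defn}
A probability measure $\nu$ on $G$ is \emph{absorbed at step $n$} if, for $h$ of law $\nu$ independent of $(g_n,\epsilon_n)$,
\[
\Prob(hg_n=g,\ O_n)\le\Prob(g_n=g)\qquad(g\in G).
\]
\end{defn}

\begin{lem}\label{lem:signal}
Let $E_1,\dots,E_L\subset G$ be finite and nonempty, and let $h_n$ be uniform on $E_n$. Suppose that we are in one of the following cases.
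\begin{enumerate}
\item For each $n$, the law of $h_n$ is absorbed at step $n$, and $Y_n=\A_{E_n}f_{n-1}(x_{n-1})$.
\item For each $n$, the law of $h_n\gamma'_{n-1}$ is absorbed at step $n$, where $\gamma'_{n-1}$ is an independent copy of $\gamma_{n-1}$, and $Y_n=\A_{E_n}f_{n-1}(x_0)$.
\end{enumerate}
Then the signal $O_n\cap\{Y_n\ge b\}$ is above $b$, and the signal $O_n\cap\{Y_n\le a\}$ is below $a$. In case (i) both are adapted.
\end{lem}

\begin{proof}
Recall that $x_{n-1}=g_nx_n$ and $x_0=\gamma_{n-1}g_nx_n$. The point $x_n$ is $\sG_n$-measurable, and $\gamma_{n-1}$, $(g_n,\epsilon_n)$ and $\sG_n$ are independent. Let $\psi\ge0$ be convex, and let $h$ be an independent element with the absorbed law. Jensen's inequality and absorption give
\[
\E_n[\one_{O_n}\psi(Y_n)]\le\E_n\bigl[\one_{O_n}\psi(f_{n-1}(hg_nx_n))\bigr]
\le\E_n\psi(f_{n-1}(g_nx_n))=\E_n\psi(M_{n-1}).
\]
Take $\psi(y)=(y-t)_+$ and $\psi(y)=(t-y)_+$. In case (i), both $O_n$ and $Y_n$ are $\sG_{n-1}$-measurable.
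\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta_n=2^{-n}/20$. We choose the subsequence, again written $(F_n)$, and the laws of the pairs by a joint recursion. Given $\Gamma_{n-1}$, choose $F_n$ so far along the original sequence that
\[
F_n^+=\bigcup_{\gamma,\gamma'\in\Gamma_{n-1}}\gamma'^{-1}F_n\gamma,\qquad
F_n^-=\bigcap_{\gamma,\gamma'\in\Gamma_{n-1}}\gamma'^{-1}F_n\gamma
\]
satisfy $|F_n^+|\le(1+\eta_n)|F_n^-|$. This is possible by the two-sided F\o lner property. Next, let $g_n$ be uniform on a finite set $K_n$ which is so nearly left invariant that
\[
O_n=\{F_n^+g_n\subset K_n\}
\]
has probability at least $1-\eta_n$. For $h\in F_n^+$ we have $\Prob(hg_n=g,\,O_n)\le\one_{K_n}(g)/|K_n|$. So every probability measure on $F_n^+$ is absorbed at step $n$. These choices depend only on the original sequence.

Now fix the system, $f,\alpha,\beta,S,N$ and $L$. For $\gamma,\gamma'\in\Gamma_{n-1}$ we have $\gamma'F_n^-\subset F_n\gamma\subset\gamma'F_n^+$. Sum $f(gx_{n-1})\ge0$ over $g$ in these three sets, with $\gamma=\gamma_{n-1}$, and average over $\gamma'$ according to the law of $\gamma_{n-1}$. This gives
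\begin{equation}\label{eq:sandwich}
\frac{\A_{F_n^-}f_{n-1}(x_{n-1})}{1+\eta_n}\le\A_nf(x_0)\le(1+\eta_n)\,\A_{F_n^+}f_{n-1}(x_{n-1}).
\end{equation}
If $S<\infty$, the same inequalities hold for $S-f$.

Let $w=\min(\beta,S-\alpha)$. If $w=\beta$, put $Y_n^\pm=\A_{F_n^\pm}f_{n-1}(x_{n-1})$ and use \eqref{eq:sandwich} for $f$. Otherwise put $Y_n^\pm=\A_{F_n^\mp}f_{n-1}(x_{n-1})$ and use \eqref{eq:sandwich} for $S-f$. In both cases,
\begin{equation}\label{eq:implies}
\A_nf(x_0)\le\alpha\ \Rightarrow\ Y_n^-\le\alpha+\eta_nw,\qquad
\A_nf(x_0)\ge\beta\ \Rightarrow\ Y_n^+\ge\beta-\eta_nw.
\end{equation}
By Lemma \ref{lem:signal}(i), Proposition \ref{prop:key} applies to
\[
B_n^{2i-1}=O_n\cap\{Y_n^-\le\alpha+\eta_iw\},\qquad
B_n^{2i}=O_n\cap\{Y_n^+\ge\beta-\eta_iw\}.
\]

Suppose that all indices are retained and that $x_0\in D_{N,L}$, as witnessed by $n_1<\dots<n_{2N}$. Since $n_{2i}>n_{2i-1}\ge i$ and $(\eta_n)$ decreases, \eqref{eq:implies} shows that every $B^j_{n_j}$ occurs. As $\sum_n\eta_n=\frac1{20}$, \eqref{eq:indep} and Proposition \ref{prop:key} give
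\[
\tfrac{19}{20}\,\mu(D_{N,L})\le2\exp(3/10)\,\rho_S(\alpha,\beta)^{N-1}.
\]
Since $\frac{40}{19}\exp(3/10)<3$, the theorem follows on letting $L\to\infty$.
\end{proof}

In Theorem \ref{thm:tempered} we may not thin the sequence to make room for the sets $K_n$. We use short random walks on the $F_n$ themselves. The second part of the next lemma keeps their errors from accumulating.

Replacing every $F_n$ by $F_na^{-1}$, for one $a\in F_1$, changes neither $\mu(D_N)$ nor either temperedness condition. So we may assume $e\in F_1$. Put $U_0=\{e\}$ and $U_n=\bigcup_{i\le n}(F_i\cup F_i^{-1})$.

\begin{lem}\label{lem:words}
Let $(F_n)$ be left $(1+\lambda)$-tempered with $e\in F_1$, and let $\gamma\in U_{n-1}^s$.
\begin{enumerate}
\item We have $|\gamma F_n\setminus F_n|\le s\lambda|F_n|$. If the sequence is $(1+\lambda)$-bi-tempered, then also $|F_n\gamma\setminus F_n|\le s\lambda|F_n|$.
\item If $s\lambda<1$, then $\gamma\in U_n^2$.
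\end{enumerate}
\end{lem}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$, the set $\bigcup_{i<n}F_i^{-1}F_n$ contains $F_n$ and at most $\lambda|F_n|$ other points. The function $g\mapsto|gF_n\setminus F_n|$ is invariant under inversion, so it is at most $\lambda|F_n|$ on $U_{n-1}$. It is also subadditive. The same argument works on the right, and (i) follows. If $s\lambda<1$, then $\gamma F_n$ meets $F_n$, so $\gamma\in F_nF_n^{-1}\subset U_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tempered}]
Let $\nu_n$ be the uniform measure on $F_n$. Let $J_n$ be uniform on $\{0,\dots,k\}$, let $g_n$ be a product of $J_n$ independent elements of law $\nu_n$, and put $O_n=\{J_n<k\}$. Then $\nu_n$ is absorbed at step $n$, because
\[
\Prob(hg_n=g,\ O_n)=\frac1{k+1}\sum_{j=1}^k\nu_n^{*j}(g)\le\frac1{k+1}\sum_{j=0}^k\nu_n^{*j}(g)=\Prob(g_n=g).
\]

We have $\Gamma_n\subset U_n^{k+2}$ for all $n$. Indeed, suppose this holds for $n-1$. Since $(k+2)\lambda<1$, Lemma \ref{lem:words}(ii) gives $\Gamma_{n-1}\subset U_n^2$, and $g_n\in U_n^k$. By Lemma \ref{lem:words}(i), it follows that $|F_n\gamma\setminus\gamma'F_n|\le\delta|F_n|$ for all $\gamma,\gamma'\in\Gamma_{n-1}$. Put $Y_n=\A_nf_{n-1}(x_{n-1})$. As $0\le f\le1$, we obtain
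\begin{equation}\label{eq:close}
|\A_nf(x_0)-Y_n|\le\delta.
\end{equation}

Write $\rho=\rho_1(\alpha+\delta,\beta-\delta)$, $p=k^2/(k+1)^2$ and $m=\lfloor pN\rfloor$. If $m=0$ there is nothing to prove, since $\rho>\frac14$. For each point of $D_{N,L}$ fix the lexicographically first witnessing indices $n_1<\dots<n_{2N}$. By \eqref{eq:indep}, given $x_0\in D_{N,L}$, the number of $i$ for which both $n_{2i-1}$ and $n_{2i}$ are retained is binomial with parameters $N,p$. This law has a median which is at least $\lfloor pN\rfloor$ \cite{KB}. So with conditional probability at least $\frac12$, at least $m$ pairs are retained.

In that case, by \eqref{eq:close}, the signals $O_n\cap\{Y_n\le\alpha+\delta\}$ and $O_n\cap\{Y_n\ge\beta-\delta\}$ occur alternately, $m$ times each. Apply Lemma \ref{lem:signal}(i) and Proposition \ref{prop:key}, for the gap $(\alpha+\delta,\beta-\delta)$ and with all $\eta_i=0$. We get $\frac12\mu(D_{N,L})\le2\rho^{m-1}$. Therefore
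\[
\mu(D_{N,L})\le4\rho^{pN-2}\le64\rho^{pN},
\]
and we let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:left}}

Without right invariance, the averages at $x_0$ cannot be compared with those at $x_{n-1}$. We must then use Lemma \ref{lem:signal}(ii), whose signals need not be adapted. A first moment bound survives. We keep the notation of Section \ref{sec:upper}.

\begin{lem}\label{lem:mean}
Let $0<a<b$, and let $B^-$ and $B^+$ be signals below $a$ and above $b$ respectively. Let $Z$ be the largest number for which there are $n_1<\dots<n_{2Z}$ such that all the events $B^-_{n_{2i-1}}$ and $B^+_{n_{2i}}$ occur. Then $\E Z\le9b/(b-a)$.
\end{lem}

\begin{proof}
Put $d=(b-a)/3$, $s=a+d$ and $t=b-d$. For $r>0$ let
\[
\Delta_n(r)=\min(M_n,r)-\E_n\min(M_{n-1},r).
\]
This is nonnegative by concavity, and $\sum_n\E\Delta_n(r)\le r$ by telescoping. On $\{M_n<t\}$ we have $\Delta_n(t)=\E_n(M_{n-1}-t)_+\ge d\,\Prob_n(B_n^+)$. On $\{M_n>s\}$ we have $\Delta_n(s)=\E_n(s-M_{n-1})_+\ge d\,\Prob_n(B^-_n)$. Hence
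\[
\sum_n\Prob(B_n^+,\ M_n<t)\le\frac td,\qquad\sum_n\Prob(B_n^-,\ M_n>s)\le\frac sd.
\]
Each pair $(n_{2i-1},n_{2i})$ not accounted for by these events has $M_{n_{2i}}\ge t$ and $M_{n_{2i-1}}\le s$. It thus gives an upcrossing of $[0,d]$ by the submartingale $(t-M_L)_+,\dots,(t-M_0)_+$. By Doob's upcrossing inequality, the mean number of these upcrossings is at most $t/d$. So $\E Z\le(2t+s)/d\le3b/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}]
Let $\mathcal N=\sum_{N\ge1}\one_{D_{N,L}}$ be the number of fluctuations among the first $L$ averages. It suffices to bound $\int\mathcal N\,d\mu$ uniformly in $L$. As before, fix witnessing indices for each point of $X$.

(i) Repeat the recursion in the proof of Theorem \ref{thm:main}, with
\[
F_n^+=\bigcup_{\gamma\in\Gamma_{n-1}}\gamma^{-1}F_n,\qquad
F_n^-=\bigcap_{\gamma\in\Gamma_{n-1}}\gamma^{-1}F_n,\qquad
O_n=\{F_n^+\Gamma_{n-1}g_n\subset K_n\}.
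\]
This uses only the left F\o lner property. Every probability measure on $F_n^+\Gamma_{n-1}$ is absorbed at step $n$, so Lemma \ref{lem:signal}(ii) applies to $Y_n^\pm=\A_{F_n^\pm}f_{n-1}(x_0)$. For $\gamma\in\Gamma_{n-1}$ we have $\gamma F_n^-\subset F_n\subset\gamma F_n^+$, and therefore
\[
(1+\eta_n)^{-1}Y_n^-\le\A_nf(x_0)\le(1+\eta_n)Y_n^+.
\]

Put $\kappa=\beta/(\beta-\alpha)$, $a=\alpha+(\beta-\alpha)/20$ and $b=\beta-(\beta-\alpha)/20$. For $n>\kappa$ we have $\eta_n\beta\le(\beta-\alpha)/20$. For such $n$, $\A_nf(x_0)\le\alpha$ implies $Y_n^-\le a$, and $\A_nf(x_0)\ge\beta$ implies $Y_n^+\ge b$. At least $\mathcal N(x_0)-\kappa$ of the witnessing pairs have both indices greater than $\kappa$. By \eqref{eq:indep}, each is retained with conditional probability at least $\frac{19}{20}$. Lemma \ref{lem:mean}, applied to $O_n\cap\{Y_n^-\le a\}$ and $O_n\cap\{Y_n^+\ge b\}$, gives
\[
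\frac{19}{20}\Bigl(\int\mathcal N\,d\mu-\kappa\Bigr)\le\frac{9b}{b-a}\le10\kappa.
\]
Hence $\int\mathcal N\,d\mu\le12\kappa$.

(ii) Assume $e\in F_1$, and define the laws of the pairs recursively. Let $O_n$ have probability $\frac12$, and let $g_n=e$ on $O_n$. Off $O_n$, let $g_n$ have the law of $h_n\gamma'_{n-1}$, with $h_n$ uniform on $F_n$. This law is then absorbed at step $n$.

By induction, $\Gamma_n\subset U_n^5$. Indeed, since $5\lambda<1$, Lemma \ref{lem:words}(ii) gives $\Gamma_{n-1}\subset U_n^2$, and $\Gamma_n\subset\Gamma_{n-1}U_n\Gamma_{n-1}\cup\Gamma_{n-1}$. By Lemma \ref{lem:words}(i), $Y_n=\A_nf_{n-1}(x_0)$ differs from $\A_nf(x_0)$ by at most $5\lambda$. Each witnessing pair is retained with conditional probability $\frac14$. Lemmas \ref{lem:signal}(ii) and \ref{lem:mean}, with $a=\alpha+5\lambda$ and $b=\beta-5\lambda$, give
\[
\frac14\int\mathcal N\,d\mu\le\frac9{\beta-\alpha-10\lambda}.\qedhere
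\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} E. Bishop, \emph{Foundations of Constructive Analysis}, McGraw-Hill, 1967.

\bibitem{CW} L. Cadilhac and S. Wang, Noncommutative maximal ergodic inequalities for amenable groups, arXiv:2206.12228.

\bibitem{CXZ} U. Chakraborty, R. Xia and J. Zacharias, Ergodic average dominance for unimodular amenable groups, arXiv:2512.12894.

\bibitem{Du} L. E. Dubins, Rises and upcrossings of nonnegative martingales, \emph{Illinois J. Math.} 6 (1962), 226--241.

\bibitem{Ga} U. Gabor, Fluctuations of ergodic averages for amenable group actions, arXiv:1902.07912.

\bibitem{HL} G. Hong and W. Liu, Quantitative ergodic theorems for actions of groups of polynomial growth, arXiv:2104.02635.

\bibitem{Iv} V. V. Ivanov, Oscillations of averages in the ergodic theorem, \emph{Dokl. Akad. Nauk} 347 (1996), 736--738.

\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, Oscillation in ergodic theory, \emph{Ergodic Theory Dynam. Systems} 18 (1998), 889--935.

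\bibitem{JM} K. Juschenko and N. Monod, Cantor systems, piecewise translations and simple amenable groups, \emph{Ann. of Math.} 178 (2013), 775--787.

\bibitem{KB} R. Kaas and J. M. Buhrman, Mean, median and mode in binomial distributions, \emph{Statist. Neerlandica} 34 (1980), 13--18.

\bibitem{KW} S. Kalikow and B. Weiss, Fluctuations of ergodic averages, \emph{Illinois J. Math.} 43 (1999), 480--488.

\bibitem{Ma} H. Matui, Some remarks on topological full groups of Cantor minimal systems, \emph{Internat. J. Math.} 17 (2006), 231--251.

\bibitem{Mo} N. Moriakov, Fluctuations of ergodic averages for actions of groups of polynomial growth, arXiv:1608.05033.

\bibitem{Ro} G.-C. Rota, An ``Alternierende Verfahren'' for general positive operators, \emph{Bull. Amer. Math. Soc.} 68 (1962), 95--102.

\bibitem{Wa} A. Warren, Fluctuation bounds for ergodic averages of amenable groups, arXiv:2107.02403.

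\end{thebibliography}

\end{document}
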